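# A short proof of resonant uniqueness for radial semiclassical Schrödinger operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Datchev and Hezari showed that, in odd dimensions, a radial monotone potential is determined by its semiclassical resonances among all superexponentially decaying potentials. We give a proof of about one page. An independent appendix shows that their hypothesis of "agreement up to $o(h^2)$" cannot be read term by term on compact sets: under that reading the statement is false.

## 1. Statement and previous work

Let $n$ be odd. Call $V\in C^\infty(\mathbb R^n;[0,\infty))$ *admissible* if each of its derivatives is bounded and $V(x)\le Ce^{-c|x|^{1+\varepsilon}}$ for some $C,c,\varepsilon>0$. By interpolation, such a $V$ is a Schwartz function. Put $P_V=-h^2\Delta+V$. Let $\operatorname{Res}_hV$ be the multiset of resonances, that is, of poles of the continuation of $(P_V-\lambda^2)^{-1}$ from $\operatorname{Im}\lambda>0$ to $\mathbb C$.

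Write $\hat\phi(\lambda)=\int e^{-it\lambda}\phi(t)\,dt$. We say that the resonances of $V$ and $V_0$ *agree up to $o(h^2)$* along a sequence $h_j\to0$ if, along that sequence,

$$h^n\sum_{\lambda\in\operatorname{Res}_hV}\hat\phi(\lambda)-h^n\sum_{\lambda\in\operatorname{Res}_hV_0}\hat\phi(\lambda)=o(h^2)\qquad\text{for each }\phi\in C_c^\infty((0,\infty)).\tag{H}$$

**Theorem 1** (Datchev–Hezari [DH]). *Let $V$ and $V_0$ be admissible. Suppose that $V_0(x)=R(|x|)$, where $R'(r)$ vanishes only if $r=0$ or $R(r)=0$. If the resonances of $V$ and $V_0$ agree up to $o(h^2)$ along some sequence $h_j\to0$, then $V=V_0(\cdot-x_0)$ for some $x_0\in\mathbb R^n$.*

### The hypothesis

In [DH] the hypothesis is given in words: the resonances agree "up to $o(h^2)$ uniformly on compact sets". It is used once, to assert that the two invariants [DH, (2.3)] coincide for $V$ and $V_0$. By (1) and (2) below, that assertion is equivalent to (H). So Theorem 1 has the full strength of what the argument in [DH] proves.

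Condition (H) holds if the resonances coincide. It also holds if a bijection moves all of them by a uniform $o(h^2)$ and there are at most $Ch^{-n}(1+r)^C$ of them in $|\lambda|\le r$. This is because $\hat\phi'$ decreases rapidly in the closed lower half-plane.

The wording of [DH] also suggests a termwise reading. Say that two multisets are *$\eta$-paired on $K$* if there is a bijection between submultisets, containing all their points in $K$, that moves each point by at most $\eta$. The termwise reading asks for an $o(h^2)$-pairing on each compact set. I do not prove that version, because it is false.

**Theorem 2.** *Let $n=1$. There are distinct even admissible potentials $V_0,V_1$, with $V_i'<0$ on $(0,\infty)$, and a sequence $h_j\to0$, such that $\operatorname{Res}_{h_j}V_0$ and $\operatorname{Res}_{h_j}V_1$ are $h_j^3$-paired on $\{|\lambda|\le j\}$ for every $j$.*

I do not decide the termwise version restricted to $n\ge3$ or to compactly supported potentials.

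### What is new

The only earlier proof of Theorem 1 that I know is that of [DH], repeated in [DH2]. It starts from two standard trace formulas. It extracts moments by Taylor expansion, rescaling and a nonvanishing lemma, and solves two moment problems. It then shows that the critical set is null, compares two integrals on almost every level set, and applies the equality case of the isoperimetric inequality. It finishes with the gradient-flow analysis of [DHV].

We start from the same trace formulas and replace the rest by two short steps.

1. The differences of the trace coefficients are distributions supported at a point. Testing them on a Gaussian shows that $V$ and $V_0$ are equimeasurable and have equal Dirichlet integrals.
2. Expanding one square gives a pointwise formula for $|\nabla V|$. Integrating along straight segments then gives $V\ge V_0(\cdot-x_0)$, which forces equality.

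No nonvanishing lemma, critical-set analysis, isoperimetric rigidity or flow is needed.

Wave traces supported at $t=0$ also appear in proofs of the existence of resonances [SZ]. Step 2 proves directly a smooth case of the Brothers–Ziemer theorem [BZ], which we do not use. Regularity of the radius of a level set also plays a role in [BZ, BF], but there the level sets are first identified as balls.

Section 2 is the entire proof of Theorem 1. The appendix proves only Theorem 2, which I believe is new.

## 2. Proof of Theorem 1

For $\phi\in\mathcal S(\mathbb R)$ and $s\ge0$, put
$$f_\phi(s)=\int\phi(t)\cos(t\sqrt s)\,dt.$$
The map $\phi\mapsto f_\phi$ is continuous into $\mathcal S([0,\infty))$. Indeed, $|\partial_s^k\cos(t\sqrt s)|\le C_kt^{2k}$, and $f_\phi(s)$ is the even part of $\hat\phi$ evaluated at $\sqrt s$. Since $V$ and $V_0$ are Schwartz, the formulas

$$I_0(\phi)=\iint\big[f_\phi(|\xi|^2+V)-f_\phi(|\xi|^2+V_0)\big]\,dx\,d\xi,$$

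$$I_2(\phi)=\iint\big[|\nabla V|^2f_\phi'''(|\xi|^2+V)-|\nabla V_0|^2f_\phi'''(|\xi|^2+V_0)\big]\,dx\,d\xi$$

define even tempered distributions.

We use two published formulas, both for $\phi\in C_c^\infty((0,\infty))$. The Poisson formula ([Me], and [SZ] for superexponential decay) gives

$$2\operatorname{Tr}\big(f_\phi(P_V)-f_\phi(P_{V_0})\big)=\sum_{\operatorname{Res}_hV}\hat\phi(\lambda)-\sum_{\operatorname{Res}_hV_0}\hat\phi(\lambda).\tag1$$

The Helffer–Robert expansion ([HR], [Rob, Theorem 1.1]; see [GW] for the coefficients) gives

$$(2\pi h)^n\operatorname{Tr}\big(f_\phi(P_V)-f_\phi(P_{V_0})\big)=I_0(\phi)+\tfrac{h^2}{12}I_2(\phi)+o(h^2).\tag2$$

### Step 1. Test on a Gaussian

By (H), (1) and (2), both $I_0$ and $I_2$ vanish on $(0,\infty)$. Being even, they are supported at $0$. Hence they are finite linear combinations of derivatives of $\delta_0$.

Take $\phi(t)=(4\pi a)^{-1/2}e^{-t^2/4a}$ with $a>0$. Then $f_\phi(s)=e^{-as}$, and each $\phi^{(k)}(0)$ is a constant times a power of $a$. Carrying out the $\xi$-integrals, we see that

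$$\int\frac{e^{-aV}-e^{-aV_0}}{a}\,dx\qquad\text{and}\qquad\int\big(|\nabla V|^2e^{-aV}-|\nabla V_0|^2e^{-aV_0}\big)\,dx$$

are finite linear combinations of real powers of $a$.

The integrands are dominated by $|V-V_0|$ and $|\nabla V|^2+|\nabla V_0|^2$ respectively. So both combinations are bounded on $(0,\infty)$, and therefore constant. Both tend to $0$ as $a\to\infty$ by dominated convergence, since the gradient of a nonnegative function vanishes at its zeros. Thus both vanish identically.

Differentiating $\int(e^{-aV}-e^{-aV_0})=0$ gives $\int Ve^{-aV}=\int V_0e^{-aV_0}$. By uniqueness of the Laplace transform, the finite measures $V_*(V\,dx)$ and $(V_0)_*(V_0\,dx)$ are equal. Hence

$$\int F(V)=\int F(V_0)\qquad\text{for every Borel }F\ge0\text{ with }F(0)=0.\tag3$$

Letting $a\to0$ in the second integral gives

$$\int|\nabla V|^2=\int|\nabla V_0|^2.\tag4$$

### Step 2. Expand a square

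By (3), $V$ and $V_0$ have the same maximum $M$, and we may assume $M>0$. The function $R$ tends to $0$ and has no critical point with $r>0$ and $R(r)>0$. So it decreases from $R(0)=M$ and has a continuous inverse $\rho:(0,M]\to[0,\infty)$, with $\rho(M)=0$.

Put $w(s)=-R'(\rho(s))>0$ for $0<s<M$, and $w(s)=0$ otherwise. Then $|\nabla V_0|=w(V_0)$, and $\rho'=-1/w$ on $(0,M)$.

By Sard's theorem, for almost every $s\in(0,M)$ the bounded set $\{V>s\}$ has smooth boundary $\{V=s\}$. By (3), it has the same volume as the ball $\{V_0>s\}$. The isoperimetric inequality gives
$$\mathcal H^{n-1}\{V=s\}\ge\mathcal H^{n-1}\{V_0=s\}.$$
For $n=1$ this just says that $V$ takes the value $s$ at least twice. Multiply by $w(s)$ and integrate in $s$. The coarea formula gives
$$\int w(V)|\nabla V|\ge\int w(V_0)|\nabla V_0|.$$
Combining this with (4), and with (3) for $F=w^2$, we obtain

$$\int\big(|\nabla V|-w(V)\big)^2\le\int\big(|\nabla V_0|-w(V_0)\big)^2=0.$$

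By continuity, $|\nabla(\rho\circ V)|=1$ throughout the open set $\{0<V<M\}$.

Choose $x_0$ with $V(x_0)=M$, and suppose $V(x)<s<M$. The segment from $x_0$ to $x$ contains a subsegment on which $V$ passes from $M$ to $s$, staying strictly between these values in the interior. Along it $\rho\circ V$ passes from $0$ to $\rho(s)$ with slope at most $1$. Hence $|x-x_0|\ge\rho(s)$, that is, $V_0(x-x_0)\le s$.

Letting $s\downarrow V(x)$ gives $V_0(x-x_0)\le V(x)$. This inequality is trivial when $V(x)=M$, so it holds everywhere. Both sides are continuous and have the same integral by (3), so they are equal. ∎

## Appendix. Proof of Theorem 2

Resonances within about $h^{1/2}$ of the real axis barely notice a change on the slope of a barrier (Lemma A). A very low, very wide plateau replaces all deeper resonances by an almost arithmetic progression (Lemma B). We add such plateaus repeatedly to two different barriers.

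### Preliminaries

Let $Q\ge0$ be even, with $\|Q\|_*:=\sup e^{|x|^{13/12}}|Q(x)|<\infty$. Let $\psi$ be the Jost solution of $h^2v''=(Q-\lambda^2)v$, with $\psi\sim e^{i\lambda x/h}$ at $+\infty$. By its Volterra series, $\psi$ is entire in $\lambda$. For fixed $h$, both $\psi$ and $\psi'$ depend continuously on $Q$ in $\|\cdot\|_*$, locally uniformly in $\lambda$.

The resonances, with multiplicity, are the zeros of the Wronskian of $\psi(x)$ and $\psi(-x)$ (see [Fr]), hence of $\psi(0)\psi'(0)$. We treat the two factors separately, and let $J(\lambda)$ denote either $\psi(0)$ or $h\psi'(0)$. It has no zeros in $\operatorname{Im}\lambda>0$. Writing $\vec v=(v,hv')$, we have
$$J=\det\big(\vec u(b),\vec\psi(b)\big)\quad\text{for every }b,$$
where $u$ is the solution with $\vec u(0)=(0,-1)$ or $(1,0)$ respectively.

Let $\mathcal G$ be the class of even $Q$ with Gevrey bounds $|Q^{(k)}|\le C^{k+1}k!^{10/9}$ such that, for some $X$, $Q'<0$ on $(0,X)$ and $Q=0$ on $[X,\infty)$. This class is closed under addition. Below, $Q\in\mathcal G$ and $r>0$ are fixed, and $h\to0$.

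We use a standard consequence of Jensen's formula and the Borel–Carathéodory inequality.

**(F)** Suppose $G$ is holomorphic on $|z|<4$ and $|G|\le e^N|G(0)|\neq0$, with $N\ge1$. Then $G$ has $O(N)$ zeros in $|z|<3$. For $0<\eta\le\frac12$, at points of $|z|\le2$ at distance at least $\eta$ from the zeros, $|G|\ge\eta^{CN}|G(0)|$ and $|G'/G|\le CN/\eta$.

Gronwall's inequality gives $|J|\le e^{C/h}$ on bounded sets, and $Q\ge0$ gives $|J(i)|\ge1$. By (F), $J$ has $O(1/h)$ zeros in $|\lambda|\le r+2$. In that disc, at distance at least $\eta$ from the zeros, where $h^5/2\le\eta\le\frac12$,

$$\log|J|=O(h^{-2}),\qquad J'/J=O(h^{-1}\eta^{-1}).\tag5$$

Let $\mathcal D$ be the union of the open discs of radius $h^5$ about these zeros, their negatives, and $0$. Its components have diameter $O(h^4)$.

### Resonances near the real axis

**Lemma A.** *Let $Q_0,Q_1\in\mathcal G$ have $X\ge6$ and agree outside $\{2<|x|<3\}$. Then the zeros of $J_0$ and $J_1$ are $O(h^4)$-paired on $\{|\lambda|\le r,\ |\operatorname{Im}\lambda|\le2h^{1/2}\}$.*

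*Proof.* We work in $\Sigma=\{|\lambda|\le r+1,\ |\operatorname{Im}\lambda|\le3h^{1/2}\}$.

Suppose $h^2v''=(Q-\zeta^2)v$ and $p=(Q-\lambda_*^2)^{1/2}$ with $\operatorname{Re}p>0$. Then $w_\pm=pv\pm hv'$ satisfy

$$hw_\pm'=\pm pw_\pm+\frac{hp'\pm(\lambda_*^2-\zeta^2)}{2p}(w_++w_-).\tag6$$

When $\zeta=\lambda_*$, the ratios $z_\pm=w_\mp/w_\pm$ satisfy

$$hz_\pm'=\mp2pz_\pm+\frac{hp'}{2p}(1-z_\pm^2).\tag7$$

*(a) A lower bound.* For $Q=Q_0$ we claim that

$$|J(\lambda)|\ge e^{-h^{-8/9}}|\vec u(b)|\,|\vec\psi(b)|\qquad(\lambda\in\Sigma\setminus\mathcal D,\ 0\le b\le X).\tag8$$

Take $\tau=h^{1/4}$ and $\lambda_*=\operatorname{Re}\lambda+i\tau$, and put $S=\int_0^X\operatorname{Re}p\,dx$. Since $Q\ge0$, we have $\operatorname{Re}p\ge\tau$ and $|p|^2\ge\tau|\lambda_*|$. Therefore $hp'/p=O(h^{1/2})$, and $(\lambda_*^2-\zeta^2)/p=O(h^{1/8})$ for $|\zeta-\lambda_*|\le4\tau$. For such $\zeta$, Gronwall's inequality in (6), on $[0,b]$ and on $[b,X]$, gives
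$$|J(\zeta)|\le|\vec u(b)|\,|\vec\psi(b)|\le\exp(S/h+Ch^{-7/8}).$$

For $v=\psi$ and $\zeta=\lambda_*$ we have $z_-(X)=0$, and (7) keeps $|z_-|\le\frac12$ on $[0,X]$. So $hw_-'=(-p+O(h^{1/2}))w_-$. Since $|w_-(X)|=2|\lambda_*|e^{-\tau X/h}$, we get
$$|J(\lambda_*)|\ge c|w_-(0)|\ge\exp(S/h-Ch^{-3/4}).$$
Now (F), in the variable $(\zeta-\lambda_*)/\tau$ and with $N=Ch^{-7/8}$, gives (8).

*(b) Low energies: $(\operatorname{Re}\lambda)^2\le Q_0(5)$.* Take $v=u_i$ and $\zeta=\lambda_*=\lambda$. On $[0,4]$ we have $\operatorname{Re}p\ge c$. Since $|z_+(0)|=1$, (7) keeps $|z_+|\le1$, and $w_+$ does not vanish.

On $[3,4]$ the two functions $z_+$, for $i=0,1$, solve the same equation. Their difference $d$ satisfies $hd'=(-2p+O(h))d$, so $d(4)=O(e^{-c/h})$. Thus
$$\vec u_1(4)/a=\vec u_0(4)+O(e^{-c/h})|\vec u_0(4)|,$$
where $a(\lambda)$, the ratio of the two values $w_+(4)$, is holomorphic and nonzero. Since $\vec\psi_1(4)=\vec\psi_0(4)$, (8) gives $J_1/a=(1+o(1))J_0$ off $\mathcal D$.

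*(c) High energies: $(\operatorname{Re}\lambda)^2\ge Q_0(1/2)$.* For $Q=Q_i$ we have $\operatorname{Re}(1-Q/\lambda^2)\ge c$ on $[1,X]$. There define the WKB iterates
$$m_0=0,\qquad m_{k+1}=i\lambda\big(1-(Q-hm_k')/\lambda^2\big)^{1/2},$$
and let $N=\lfloor\kappa h^{-9/10}\rfloor$.

For $k\le N$, the values $m_k(x)$ and $m_k'(x)$ depend only on the $N$-jet of $Q$ at $x$. To estimate them, replace $Q$ by its Taylor polynomial of degree $N$ at $x$. For small fixed $\theta$, this polynomial is $Q(x)+O(\theta)$ on the complex disc of radius $\theta N^{-1/9}$.

Shrink the radius by $\theta N^{-10/9}/2$ at each iteration. By Cauchy's estimate, $h\partial_x$ has norm at most $2\kappa^{10/9}/\theta$ from one disc to the next. For small fixed $\kappa$, induction shows that the $m_k$ are well defined and bounded, with $|m_{k+1}-m_k|\le C2^{-k}$. At the centre we also have $hm_{N-1}'=O(hN^{1/9})$. Hence, on $[1,X]$,
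$$hm_N'+m_N^2-Q+\lambda^2=h(m_N-m_{N-1})'=O(2^{-N}),\qquad\operatorname{Re}m_N=O(h^{1/2}).$$

The difference $d=h\psi'/\psi-m_N$ vanishes at $X$ and satisfies $hd'=-2m_Nd-d^2+O(2^{-N})$. By Gronwall's inequality, $d=O(2^{-N}e^{Ch^{-1/2}})$ and $\psi\ne0$ on $[1,X]$. The value $m_N(1)$ is the same for $Q_0$ and $Q_1$. So, with $a=\psi_1(1)/\psi_0(1)$,
$$\vec\psi_1(1)/a=\vec\psi_0(1)+O(e^{-ch^{-9/10}})|\vec\psi_0(1)|.$$
Since $\vec u_1(1)=\vec u_0(1)$ and $9/10>8/9$, (8) again gives $J_1/a=(1+o(1))J_0$ off $\mathcal D$.

*(d) Intermediate energies.* We use a theorem of Rouleux [Rou] (see also [Ma]). If $E>0$ is a nontrapping energy for a compactly supported potential of Gevrey index $s$, then for some $c>0$ and all small $h$ there is no resonance with $\operatorname{Re}\lambda>0$ and $\lambda^2\in[E-c,E+c]-i[0,ch^{1-1/s}]$.

Here $1-1/s=1/10$, and every $E\in(0,Q_0(0))$ is nontrapping for both potentials. By compactness and the symmetry $\lambda\mapsto-\bar\lambda$, neither $J_i$ vanishes in $\Sigma$ when $(\operatorname{Re}\lambda)^2$ lies in a small fixed neighbourhood of $[Q_0(5),Q_0(1/2)]$.

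In the ranges (b) and (c), all zeros lie in $\mathcal D$. Rouché's theorem on its components gives the pairing. ∎

### Adding a plateau

Let $y\in[h^{1/2},2h^{1/2}]$ be such that the line $\operatorname{Im}\lambda=-y$ is at distance at least $2h^2$ from the zeros of $J$ in $|\lambda|\le r+2$. This excludes a set of $y$ of measure $O(h)$, so one $y$ can serve for several functions $J$.

Fix a nonincreasing $\chi$ of Gevrey index $10/9$, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. Set
$$L=h^{-6},\qquad\delta=e^{-2yL/h},\qquad W(x)=\delta\,\chi\big((|x|-L)/h^2\big).$$

**Lemma B.** *Let $\tilde J$ correspond to $Q+W$. On $|\lambda|\le r$, its zeros are $O(h^4)$-paired with the union of $-iy+\pi h^7\mathbb Z$ and the zeros of $J$ in $\operatorname{Im}\lambda>-y$.*

*Proof.* Let $h^5\le|\lambda|\le r+1$, and put $\mu=\lambda(1-\delta/\lambda^2)^{1/2}$. Let $\tilde\psi$ be the Jost solution for $Q+W$.

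On $[L,L+h^2]$ the function $d=h\tilde\psi'/\tilde\psi-i\lambda$ solves $hd'=W-2i\lambda d-d^2$, and it vanishes at the right endpoint. So $d(L)=O(h\delta)$ and $\tilde\psi(L)=(1+o(1))e^{i\lambda L/h}$.

On $[0,L]$ we have $\tilde\psi=\alpha\psi(\cdot,\mu)+\beta\psi(\cdot,-\mu)$. Matching Cauchy data at $L$ gives
$$\tilde J(\lambda)=\alpha J(\mu)+\beta J(-\mu),\qquad\alpha=1+o(1),\qquad\beta=-\frac{1+o(1)}{4\lambda^2}\,e^{2i(\lambda+iy)/h^7}.$$
Off $\mathcal D$, (5) gives $J(\pm\mu)=(1+o(1))J(\pm\lambda)$. We distinguish three regions.

*Above the line: $\operatorname{Im}\lambda+y\ge h^2/2$.* Here $|\lambda^2\beta|\le e^{-h^{-5}}$. By (5), $\tilde J=(1+o(1))J$ off $\mathcal D$, and Rouché's theorem pairs the zeros.

*Below the line: $\operatorname{Im}\lambda+y\le-h^2/2$.* Here $|\beta|\ge ce^{h^{-5}}$ and $|J(\mu)|\le e^{C/h}$. Also $|J(-\mu)|\ge e^{-Ch^{-2}}$ by (5), since $\operatorname{Im}(-\mu)\ge h^{1/2}/2$. So $\tilde J\neq0$.

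*Near the line: $|\operatorname{Im}\lambda+y|\le h^2$.* By (5) with $\eta=h^2$,
$$\tilde J=\alpha J(\mu)\big(1-e^{2i(\lambda+iy)/h^7+g(\lambda)}\big),$$
where $g$ is holomorphic and $O(h^{-3})$. The zeros are the solutions of
$$\lambda+h^7g(\lambda)/(2i)\in-iy+\pi h^7\mathbb Z.$$
By Rouché's theorem, each point of the progression in $|\lambda|\le r+\frac12$ yields exactly one solution. That solution is simple and lies within $O(h^4)$ of the point. ∎

### The construction

Start with distinct $Q_0,Q_1$ as in Lemma A. At stage $j$, apply both lemmas with $r=j+2$, using one $y$ for both potentials and both choices of $J$. The resonances of $Q_0+W$ and $Q_1+W$ are then $O(h^4)$-paired on $|\lambda|\le j+1$.

Since $\delta\le e^{-2L^{13/12}}$, we have $\|W\|_*+\|W\|_{C^j}\to0$ as $h\to0$. Given the numbers $\gamma_1,\dots,\gamma_{j-1}>0$ from earlier stages, fix $h=h_j<1/j$ so small that the pairing error is below $h^3/2$ and

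$$\|W\|_*+\|W\|_{C^j}<2^{-j}\min(1,\gamma_1,\dots,\gamma_{j-1}).\tag9$$

By continuity of $J$ and Hurwitz's theorem, there is $\gamma_j>0$ with the following property. After even perturbations of $Q_0+W$ and $Q_1+W$ of $\|\cdot\|_*$-norm at most $\gamma_j$, the resonances at $h_j$ are still $h_j^3$-paired on $|\lambda|\le j$.

Add to $W$ a small positive multiple of an element of $\mathcal G$ with $X=L+1$. This gives $W_j\in\mathcal G$ that still satisfies (9), with $\|W_j-W\|_*<\gamma_j/2$. Replace each $Q_i$ by $Q_i+W_j$. The new pair satisfies the hypotheses of Lemma A, so the construction continues.

By (9), the potentials converge to even admissible limits $V_0,V_1$, with $V_i'<0$ on $(0,\infty)$. The additions after stage $j$ have total norm at most $\gamma_j/2$, so every pairing survives. Finally, $V_1-V_0$ equals the original nonzero difference $Q_1-Q_0$. Both potentials have their only maximum at $0$, so neither is a translate of the other. ∎
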